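\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Pol}{\mathrm P}
\newcommand{\Pint}{\mathring{\mathrm P}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bF}{\mathbf F}
\newcommand{\bM}{\mathbf M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sh}{\mathsf h}
\newcommand{\sk}{\mathsf k}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
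\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Toric generalized K\"ahler structures with arbitrary Poisson tensor]{A weak Yau--Tian--Donaldson correspondence for toric generalized K\"ahler structures with arbitrary Poisson tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study extremal generalized K\"ahler structures of symplectic type on a compact toric manifold with a fixed K\"ahler class and a fixed invariant holomorphic Poisson tensor. In every dimension, and with no restriction on the size of the Poisson tensor, we show that uniform relative K-stability of the Delzant polytope is equivalent to the existence of a weak extremal structure. This structure is unique, is smooth on the open orbit, has a continuous potential, and is the limit of a minimizing sequence for the Mabuchi energy. We then prove that it is smooth on the whole manifold exactly when its potential satisfies a strict convexity condition on the faces of the polytope. Finally we establish smoothness for an explicit range of Poisson tensors, which depends only on the polytope and not on the stability constant.
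\end{abstract}

\maketitle

\section{Introduction}

Calabi's problem \cite{Cal} asks for an extremal metric in a given K\"ahler class, and the Yau--Tian--Donaldson conjecture predicts that the answer is governed by a stability condition. For toric manifolds this is a theorem. By work of Donaldson \cite{D1}, Chen--Li--Sheng \cite{CLS}, Chen--Cheng \cite{CC1,CC2} and He \cite{He}, an extremal K\"ahler metric exists if and only if the Delzant polytope is uniformly relatively K-stable.

Apostolov, Streets and Ustinovskiy \cite{ASU} carried Calabi's problem over to generalized K\"ahler (GK) structures of symplectic type, using the scalar curvature of Boulanger \cite{Bou} and Goto \cite{Goto}. Here one fixes a holomorphic Poisson tensor as well as a cohomology class. In the toric case they proved that stability is necessary for existence, and that it is sufficient once the Poisson tensor is multiplied by a small enough number. The purpose of this paper is to treat Poisson tensors of any size.

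\subsection{The toric extremal equation}

Let $(M,J,\T)$ be a smooth projective toric variety of complex dimension $n\ge2$, and let $\alpha$ be a K\"ahler class with Delzant polytope $\Pol=\{L_k\ge0\}\subset\R^n$, where $0\in\Pint$. We take for $L_k$ \emph{one half} of the usual lattice-normalized labels. The measure $d\sigma$ on the $k$-th facet is defined by $|dL_k\wedge d\sigma|=dx$.

An invariant holomorphic Poisson tensor $\pi_J$ is encoded by two real skew-symmetric matrices $A,B$. By \cite[\S6.2]{ASU}, the invariant GK structures with this Poisson tensor and class $\alpha$ are described by the set $\cS_B$ of functions $u$ such that
\begin{itemize}
\item $u-\sum_kL_k\log L_k\in C^\infty(\Pol)$;
\item $\Hess(u|_Y)+\ii B|_Y>0$ on the relative interior of every face $Y$, including $Y=\Pol$.
\end{itemize}
The structure is extremal if and only if its generalized scalar curvature $\kappa$ satisfies
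\begin{equation}\label{e:ext}
\kappa:=-\partial_i\partial_jX^{ij}=\ell,\qquad X:=\re\big(\Hess u+\ii B\big)^{-1},
\end{equation}
see \cite[\S6.4]{ASU}. Here $\ell$ is the unique affine function for which
\[
\bF(\psi)=\int_{\partial\Pol}\psi\,d\sigma-\int_\Pol\ell\psi\,dx
\]
vanishes on affine functions. For $B=0$ this is Abreu's equation \cite{Abreu}. Up to a constant, the relative Mabuchi energy is $\bM(u)=\bF(u)-\int_\Pol\log\det(\Hess u+\ii B)\,dx$.

Call a convex function $\psi$ \emph{normalized} if $\psi\ge\psi(0)=0$. The polytope is \emph{uniformly relatively K-stable} if there is $\delta>0$ such that $\bF(\psi)\ge\delta\int_{\partial\Pol}\psi\,d\sigma$ for all normalized continuous convex $\psi$.

For such a polytope, \cite[Theorem 6.19]{ASU} solves \eqref{e:ext} for $tB$ with $|t|<\eps$, where $\eps$ comes from the implicit function theorem and is not controlled. Whether large $B$ brings further obstructions is \cite[Question 6.18]{ASU}. Since then, Apostolov--Pym--Streets \cite{APS} have constructed solutions for small polystable Poisson tensors on K\"ahler--Einstein Fano manifolds. Huang--Sheng \cite{HS} have studied the splitting of solutions of \eqref{e:ext} on products, and Huang--Zhu \cite{HZ} have proved convergence of the toric generalized K\"ahler--Ricci flow, along which $B$ decays to zero. None of these works produces solutions of \eqref{e:ext} for large $B$.

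\subsection{Existence for arbitrary Poisson tensors}

We write $S:S'=\tr(SS')$ and $d(x)=\operatorname{dist}(x,\partial\Pol)$.

\begin{defn}\label{d:weak}
A \emph{weak solution} of \eqref{e:ext} is a function $u\in C^0(\Pol)\cap C^\infty(\Pint)$ such that $\Hess u+\ii B>0$ on $\Pint$, $X\in L^1(\Pol)$, and
\begin{equation}\label{e:weak}
\int_\Pol X:\Hess\psi\,dx=\bF(\psi)\qquad\text{for all }\psi\in C^\infty(\Pol)\text{ and for }\psi=u.
\end{equation}
\end{defn}

A weak solution satisfies \eqref{e:ext} classically in $\Pint$, and \eqref{e:weak} is the integral form of Guillemin's boundary condition. Every solution in $\cS_B$ is a weak solution.

\begin{thm}\label{t:main}
Let $n$ and $B$ be arbitrary. Then \eqref{e:ext} has a weak solution $u$ if and only if $\Pol$ is uniformly relatively K-stable. In that case:
\begin{enumerate}
\item[(a)] $u$ is unique up to adding an affine function.
\item[(b)] $u$ has modulus of continuity $Cr(1+|\log r|)$ on $\Pol$, and
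\[
C^{-1}|\log d|-C\le|\nabla u|\le C|\log d|+C .
\]
\item[(c)] There are $u_N\in\cS_B$ converging to $u$ uniformly on $\Pol$ and smoothly on compact subsets of $\Pint$, such that $\kappa(u_N)\to\ell$ in $L^1(\Pol)$ and $\bM(u_N)\to\bM(u)=\inf_{\cS_B}\bM$.
\end{enumerate}
\end{thm}

By (b), the local diffeomorphism $x\mapsto\nabla u+Ax$ is proper, so it maps $\Pint$ diffeomorphically onto $\R^n$. The data $(u,A,B)$ therefore define an extremal GK structure with Poisson tensor $\pi_J$ on the whole open orbit of $M$. By (c), it is a limit of smooth GK structures on $M$ in the class $\alpha$.

\subsection{Regularity along the toric divisor}

By uniqueness, the existence of a smooth extremal structure is now a question about the regularity of one function. It can be decided from the boundary values of that function.

\begin{defn}\label{d:strict}
Let $x_*$ lie in the relative interior of a face $Y$ with $0<\dim Y<n$. We call $u$ \emph{strictly $B$-convex at $x_*$} if there is a continuous function $\psi$, defined near $x_*$ in $Y$, such that $\Hess\psi+\ii B|_Y\ge0$ as a distribution and $u|_Y-\psi$ has a strict local minimum at $x_*$.
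\end{defn}

If $B|_Y=0$, as on every edge, the condition holds at all such points of $Y$ exactly when $u$ is strictly convex on the relative interior of $Y$. In general it is an analogue of the existence of plurisubharmonic peak functions \cite{Sib}.

\begin{thm}\label{t:criterion}
Suppose that $\Pol$ is uniformly relatively K-stable, and let $u$ be the weak solution. There is a smooth invariant extremal GK structure on $M$ with class $\alpha$ and Poisson tensor $\pi_J$ if and only if $u$ is strictly $B$-convex at every point as in Definition~\ref{d:strict}.
\end{thm}

To state an effective result, fix any Euclidean norm for which $\Pol$ lies in the unit ball, and let $\|B\|$ be the operator norm. Put $\nu_k=dL_k$ and
\[
\Pol_\lambda=\{z\in\R^n:\ \nu_k(z)+\lambda L_k(0)+1\ge0\ \text{ for all }k\},\qquad R_\lambda=\lambda+\max_{\Pol_\lambda}|z| .
\]
Let $\varrho$ be the infimum of those $\lambda>0$ for which $\Pol_\lambda$ has the same normal fan as $\Pol$. Up to normalization, $\varrho$ is the nef threshold of $c_1(M)+\lambda\alpha$, and it vanishes if $M$ is Fano.

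\begin{thm}\label{t:explicit}
If $\Pol$ is uniformly relatively K-stable and $9R_\varrho\|B\|\le1$, then there is a smooth extremal GK structure on $M$ with class $\alpha$ and Poisson tensor $\pi_J$.
\end{thm}

This range does not involve $\delta$ or the extremal K\"ahler metric. In particular it does not shrink as $\alpha$ approaches an unstable K\"ahler class.

Theorem~\ref{t:main} shows that there is no obstruction beyond stability for weak solutions. We do not prove, and do not claim, that the weak solution is smooth along the divisor for every $B$. For smooth solutions outside the range of Theorem~\ref{t:explicit}, we only reduce \cite[Question 6.18]{ASU} to the criterion of Theorem~\ref{t:criterion}.

The proofs use a penalized equation on $M$, in which the scalar curvature is lowered where a certain volume ratio $E$ exceeds a level $N$. The main tool is Lemma~\ref{l:master}, an identity for barriers that depend on both the momentum and the holomorphic coordinates. It shows that $\det(\Hess u+\ii B)^{-1}$ decays exponentially in $|\nabla u|$, for every $B$ and uniformly in $N$. This gives the continuity estimate, and it forces the mass of the penalty to tend to zero.

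Several ingredients are adapted from the K\"ahler case. Determinant bounds by concave barriers go back to Donaldson \cite{D2}, and interior estimates for $B=0$ in all dimensions are due to Chen--Han--Li--Sheng \cite{CHLS}. Section~\ref{s:higher} follows the scheme of Chen--Cheng \cite{CC1}, including their weight $e^{E/2}$ in the gradient estimate, together with arguments of Pogorelov and Evans--Krylov type. The proof that stability is necessary is that of \cite{CLS}.

\section{Toric generalized K\"ahler structures of symplectic type}

\subsection{Conventions}

For $u\in\cS_B$ we write
\[
y=\nabla u,\quad G=\Hess u,\quad K=G+\ii B,\quad Z=K^{-1},\quad w=\det Z,\quad f=\log w,\quad U=Z\,df,
\]
so that $X=\re Z$. Let $\varphi(y)$ be the Legendre transform of $u$. Complex covectors and vectors have norms $|q|_Z^2=\bar q^TZq$ and $|V|_K^2=\bar V^TKV$, and we abbreviate $|d\psi|=|d\psi|_Z$. Other unmarked norms of vectors are Euclidean. Linear algebra and the concavity of $\log\det$ give
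\begin{equation}\label{e:alg}
\begin{gathered}
GXG=G+B^TXB,\qquad X\ge G^{-1},\qquad \det G^{-1}\le w\le\det X,\\
X:G=n-\tr(\ii BZ)\le n+\|B\|\tr X .
\end{gathered}
\end{equation}
Since $\partial_kK_{ij}=u_{ijk}$ is symmetric, $\partial_jZ^{ij}=U^i$ (compare \cite{Wang}). Let
\[
\Delta\psi=\partial_i(X^{ij}\partial_j\psi)=X:\Hess\psi+\re U\cdot d\psi .
\]
Using $X^{ij}u_{ijk}=-f_k$ and the real part of $KU=df$, we obtain
\begin{equation}\label{e:basic}
\Delta f=\dv U=-\kappa,\qquad X:\Hess w=-\kappa w,\qquad \Delta y=B\im U .
\end{equation}

\subsection{Holomorphic charts}\label{ss:charts}

At a vertex $v$, use the labels of the adjacent facets as coordinates $x_i$, and put $z_i=e^{y_i/2+\ii\theta_i}$. This gives a chart $\C^n\subset M$ on which $\varphi_v=\varphi-v\cdot y$ is a K\"ahler potential \cite{Gui,Abreu}. Invariant smooth functions on $M$ correspond to smooth functions on $\Pol$. With $D=\diag(z_i)$, set
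\[
\sh=(\partial_{z_i}\partial_{\bar z_l}\varphi_v),\qquad \sk=\bar DKD=\sh^{-1}+\ii\,\bar DBD .
\]
Then $u\in\cS_B$ if and only if $\sh$ and $\sk$ are smooth and positive definite in every chart. Put $\one=(1,\dots,1)$ and
\[
E_v=f-\one\cdot y,\qquad V=U-\one,\qquad Q=|V|_K^2,\qquad \tau_i=e^{y_i}G_{ii}=\sk_{ii}.
\]

As $K-\diag(1/x_i)$ is smooth, $Z^{il}-x_i\delta_{il}$ is a smooth multiple of $x_ix_l$. Hence $V^i$ is a smooth multiple of $x_i$, and $w/\prod L_k$ is smooth and positive. It follows that $\Delta$ obeys the maximum principle at boundary points too, and that it is symmetric with respect to $dx$. It also follows, as in \cite{D1}, that
\begin{equation}\label{e:ibp}
\int_\Pol X:\Hess\psi\,dx=\int_{\partial\Pol}\psi\,d\sigma-\int_\Pol\kappa\psi\,dx\qquad\text{for }\psi\in C^\infty(\Pol)\text{ and }\psi=u.
\end{equation}

Let $\mathcal L\psi=\tr\big(\sh^{-1}\sk^{-1}\sh^{-1}(\psi_{z_i\bar z_l})\big)$. This is a globally defined elliptic operator on $M$, equal to $GXG:\Hess_y\psi$ on invariant functions. By \eqref{e:basic},
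\begin{equation}\label{e:system}
E_v=-\log\det\big(\sh^{-1}+\ii\,\bar DBD\big),\qquad \kappa=-\mathcal LE_v-(\one+\nabla_yE_v)^TB\im V .
\end{equation}
The linearization of the first right-hand side in $\varphi_v$ is $\mathcal L$. Moreover $V=D\sk^{-1}(\sh^{-1}\partial_zE_v-\ii\,\bar DB\one)$ is a smooth function of $(z,\sh,\nabla E_v)$.

We now fix reference data. Let $u_0=\sum L_k\log L_k$ and $G_0=\Hess u_0(x)$. Let $\varphi_0$ be the Legendre transform of $u_0$, and put
\[
\hat x=\nabla\varphi_0(y),\qquad H_0=\Hess\varphi_0(y),\qquad \phi=\varphi-\varphi_0 .
\]
Fix $\lambda>\varrho$ with $R_\lambda\le1.01R_\varrho$. Let $\varphi_\lambda$ be the Legendre transform of the Guillemin potential of $\Pol_\lambda$, and define
\[
f_0=\lambda\varphi_0-\varphi_\lambda,\qquad E=f-f_0(y),\qquad T=G:H_0,\qquad \cT=1+T+X:G_0 .
\]
The vertex of $\Pol_\lambda$ corresponding to $v$ is $\lambda v-\one$. So $f_0-\one\cdot y$ is a fixed smooth function on each chart, and $E$ is smooth on $M$. Writing $\asymp$ for equivalence up to constants, we also have
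\begin{equation}\label{e:ref}
\begin{gathered}
e^{f_0}\asymp\det H_0\asymp\textstyle\prod_k L_k(\hat x),\qquad \nu_k(\nabla f_0)=1+O(L_k(\hat x)),\\
\pm\Hess f_0\le CH_0,\qquad\Hess\varphi_\lambda\asymp H_0 .
\end{gathered}
\end{equation}
On bounded subsets of a chart, $H_0\asymp\diag(e^{y_i})$ and $T\asymp\sum\tau_i$.

\subsection{Differential identities}

\begin{lemma}\label{l:master}
Let $\Theta=a(y)+b(x)-f$, and put $\xi=\nabla a$ and $q=\nabla b-\ii B\xi$. Then
\begin{equation}\label{e:master}
\Delta\Theta+\tfrac12|d\Theta|^2=\kappa+GXG:\Hess a+X:\Hess b+\xi\cdot\nabla b+\tfrac12|q|_Z^2+\tfrac12|U-\xi|_K^2 .
\end{equation}
At a local minimum of $\Theta$,
\begin{equation}\label{e:touch}
0\le\kappa+GXG:\Hess a+X:\Hess b+\xi\cdot\nabla b+|q|_Z^2 .
\end{equation}
Both statements extend to $\partial\Pol$ if $a-f_0$ and $b$ are smooth there.
\end{lemma}

\begin{proof}
By \eqref{e:basic},
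\[
\Delta\Theta=\kappa+GXG:\Hess a+X:\Hess b+\xi^TB\im U+\nabla b\cdot\re U .
\]
The last two terms equal $\xi\cdot\nabla b+\re\bar q^T(U-\xi)$. On the other hand $d\Theta=q-K(U-\xi)$, and expanding $|d\Theta|^2$ gives \eqref{e:master}. At a minimum, $\Delta\Theta\ge0$ and $|d\Theta|=0$, so $|U-\xi|_K=|q|_Z$. Under the last hypothesis, all terms are continuous up to the boundary.
\end{proof}

A \emph{unitary basis} is a basis $\epsilon_a$ of $\C^n$ with $\bar\epsilon_a^TK\epsilon_b=\delta_{ab}$. For such a basis, $Z=\sum\epsilon_a\bar\epsilon_a^T$.

\begin{lemma}\label{l:second}
Let $e\ne0$ and $\xi$ be constant real vectors, and let $W=U-\xi$. Put $\cV=e\,\re(e^TKW)/G_{ee}$ and $|d\psi|^2_\perp=|d\psi|^2-(\partial_e\psi)^2/G_{ee}$. Then $|\cV|_K\le|W|_K$ and
\[
\Delta\log G_{ee}\ge-\dv\cV+\tfrac12|d\log G_{ee}|_\perp^2-\tfrac12|W|_K^2 .
\]
\end{lemma}

\begin{proof}
Differentiating $f=-\log\det K$ twice, and $f_e=e^TKU$ once, gives
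\[
\Delta G_{ee}=\tr(Z\,\partial_eG\,Z\,\partial_eG)-\re(e^TK\partial_eW).
\]
Take a unitary basis with $\epsilon_1=e/\sqrt{G_{ee}}$. Write $g_b=\epsilon_b\cdot d\log G_{ee}$ and $W=\sum W^b\epsilon_b$. The trace equals $\sum|\bar\epsilon_a^T(\partial_eG)\epsilon_b|^2$. By the symmetry of $u_{ijk}$, the terms with $a=1$ or $b=1$ contribute $G_{ee}(|g_1|^2+2\sum_{b\ge2}|g_b|^2)$. Hence
\[
\Delta\log G_{ee}\ge\sum_{b\ge2}|g_b|^2-\frac{\re(e^TK\partial_eW)}{G_{ee}}=-\dv\cV+\sum_{b\ge2}\big(|g_b|^2+\re(W^bg_b)\big).
\]
Since $\sum_{b\ge2}|g_b|^2=|d\log G_{ee}|^2_\perp$, the inequality follows. Finally $|\cV|_K\le|W^1|$.
\end{proof}

In a chart, take $e=\partial_{x_i}$ and $\xi=\one$. As $|\Delta y_i|\le C\sqrt{Q\tr X}$, we get
\begin{equation}\label{e:tau}
\Delta\log\tau_i\ge-\dv\cV_i-Q-C\tr X,\qquad|\cV_i|_K^2\le Q .
\end{equation}
The field $\cV_i$ is smooth and tangent to the facets, so it produces no boundary terms.

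\begin{lemma}\label{l:bochner}
In a chart, let $\sN=\Hess_xE_v$ and $\Pi_{ja}=K_{ji}\partial_aV^i$. Put $|\sN|^2=\sum|\sN(\bar\epsilon_a,\epsilon_b)|^2$ and $|\Pi|^2=\sum|\Pi(\bar\epsilon_a,\bar\epsilon_b)|^2$. Then $\Pi$ is symmetric, $dQ=\sN V+\Pi\bar V$, and
\[
\Delta Q=|\sN|^2+|\Pi|^2-\re\Pi(\bar V,\bar V)-2\re V\cdot d\kappa .
\]
\end{lemma}

\begin{proof}
We have $KV=dE_v-\ii B\one$. Differentiating gives $\Pi_{ja}=\sN_{ja}-u_{jai}V^i$, which is symmetric, and $\partial_aQ=V^j\sN_{ja}+\bar V^j\Pi_{ja}$. Apply $Z^{ba}\partial_b$ to the last identity. The first summand gives $|\sN|^2+V\cdot d(X:\sN)$. In the second, write $\Pi_{ja}=K_{ai}\partial_jV^i$ and use $Z^{ba}u_{aib}=-f_i=-\bar U^kK_{ki}$. This gives $|\Pi|^2-\bar V\cdot d\kappa-\Pi(\bar U,\bar V)$.

Next, $-\kappa=\dv V=X:\sN+Q+\one\cdot dE_v$. Therefore
\[
X:\Hess Q=|\sN|^2+|\Pi|^2-2\re V\cdot d\kappa-V\cdot dQ-\one\cdot dQ-\Pi(\bar V,\bar V).
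\]
Add $\re U\cdot dQ$ and take real parts.
\end{proof}

\section{The penalized equation}\label{s:pen}

Assume from now on that $\Pol$ is uniformly relatively K-stable. Fix a smooth function $\chi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Put $\Lambda=(\lambda+1)\|B\|+2(\frac14+R_\lambda\|B\|)^2$. For $N\ge1$ consider
\begin{equation}\label{e:pen}
\kappa=\ell+\ell'-\mu,\qquad\mu=\Lambda\,\chi(E-N)\tr X .
\end{equation}
The unknowns are a normalized $u\in\cS_B$ and an affine function $\ell'$ with $|\ell'|\le\eps_0$ on $\Pol$. Here $\eps_0=\delta/(2C_\Pol)$, where $C_\Pol$ is such that $\int_\Pol\psi\le C_\Pol\int_{\partial\Pol}\psi\,d\sigma$ for normalized convex $\psi$. Note that
\[
-C(1+\tr X)\le\kappa\le C .
\]
In Sections~\ref{s:pen} and~\ref{s:higher}, $(u,\ell')$ is a solution of \eqref{e:pen}. Positive constants $c,C$ are independent of the solution and, unless stated otherwise, of $N$. All estimates hold uniformly when $B$ is replaced by $tB$, $0\le t\le1$, with $\Lambda$ unchanged.

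\subsection{The continuity estimate}

\begin{prop}\label{p:c0}
We have $w\le Ce^{-c|y|}$ and $|y|\le C|\log d|+C$, and $u$ has modulus of continuity $Cr(1+|\log r|)$. Furthermore,
\begin{equation}\label{e:tail}
\int_{\{|y|>R\}}\tr X\,dx\le Ce^{-cR},\qquad\int_\Pol\mu\,dx+\sup_\Pol|\ell'|\le Ce^{-cN}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:ibp},
\begin{equation}\label{e:ibpN}
\int_\Pol X:\Hess\psi\,dx=\bF(\psi)+\int_\Pol(\mu-\ell')\psi\,dx .
\end{equation}
Taking $\psi$ affine shows that $\ell'$ is the $L^2$ projection of $\mu$ onto the affine functions. In particular $\int\mu\le C$. Taking $\psi=|x|^2$ bounds $\int\tr X$, and hence $\int X:G$. Taking $\psi=u$ and using stability then gives $\int_\Pol u\le C$. By convexity, $u\ge u(x)/2$ on $x+r(\Pol-x)$ for $r=\min(1,u(x)/(4|y|))$. Hence
\begin{equation}\label{e:sub}
u\le C\big(1+|y|^{n/(n+1)}\big).
\end{equation}

Apply Lemma~\ref{l:master} with
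\[
a=-\eps\sqrt{1+|y|^2},\qquad b=-\tfrac\eps2|x|^2+\eps^2\log(1+u).
\]
If $\eps|\nu_k|<\frac12$ for all $k$, then $\Theta\to+\infty$ at $\partial\Pol$, so $\Theta$ has an interior minimum. The function $a$ is concave and $|\xi|\le\eps$. For small $\eps$, \eqref{e:alg} gives
\[
X:\Hess b+|q|_Z^2\le C-(\eps-C\eps^2)\tr X+(3\eps^4-\eps^2)\frac{|du|^2}{(1+u)^2}\le C-\frac\eps2\tr X .
\]
So at the minimum, \eqref{e:touch} yields
\[
\frac\eps2\tr X+\frac{\eps^3|y|^2}{\sqrt{1+|y|^2}\,(1+u)}\le C .
\]
By \eqref{e:sub}, both $|y|$ and $w\le(\tr X)^n$ are bounded there. Thus $\Theta\ge-C$ everywhere, and another use of \eqref{e:sub} gives $w\le Ce^{-c|y|}$.

Since $dx=\det G^{-1}dy\le w\,dy$, the set $\{|y|>R\}$ has measure at most $Ce^{-cR}$. By monotonicity of $\nabla u$, we have $|\nabla u|\ge\frac12|y(x)|$ on a fixed fraction of the ball of radius $d(x)$ about $x$. Hence $d^n\le Ce^{-c|y|}$, which is the gradient bound. The modulus of continuity follows by integration.

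Next, $X^{ii}$ is $w$ times a principal minor of $K$ of order $n-1$. This minor is at most the corresponding minor of $G$, which is the Jacobian of the injective map $(x_l)_{l\ne i}\mapsto(y_l)_{l\ne i}$ on a slice $x_i=\mathrm{const}$. Integrating $w\le Ce^{-c|y|}$ slice by slice gives the first inequality in \eqref{e:tail}. Finally $E\le C(1+|y|)$, so $\mu$ is supported in $\{|y|\ge cN-C\}$. This gives the second inequality.
\end{proof}

In particular, $\sup|\phi|=\sup|u-u_0|\le C$.

\subsection{Bounds for the volume ratio}

Put $\rho_k=L_k(x)/L_k(\hat x)$ and $\mathcal R=\sum_k\max(\log\rho_k,0)$.

\begin{lemma}\label{l:rho}
If $\xi=\nabla f_0+s(x-\hat x)$ with $|s|\le C$, then $|\xi\cdot\nabla(u_0-u)-\mathcal R|\le C(1+\log\cT)$.
\end{lemma}

\begin{proof}
Since $y=\nabla u_0(\hat x)$, we have $\xi\cdot\nabla(u_0-u)=\sum\nu_k(\xi)\log\rho_k$. By \eqref{e:ref}, $\nu_k(\xi)=1+O(L_k(x)+L_k(\hat x))$. In the identity
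\[
\sum_k\big(L_k(x)\log\rho_k-L_k(x)+L_k(\hat x)\big)=u_0(x)-u(x)-\phi(y),
\]
the summands are nonnegative and the right side is bounded. So $L_k(x)\log\rho_k\le C$, which handles the indices with $\rho_k\ge1$. For the other indices, $H_0\le TG^{-1}\le TX$ gives
\[
cL_k(\hat x)\le H_0(\nu_k,\nu_k)\le T\,X(\nu_k,\nu_k)\le\cT^2L_k(x).
\]
Thus $\rho_k\ge c\cT^{-2}$.
\end{proof}

\begin{prop}\label{p:lower}
We have $E\ge-C$ and $|y|\ge c|\log d|-C$. Moreover there is a smooth function $\Theta$ on $\Pol$ with $|\Theta+E|\le C$ such that, on each bounded subset of each chart,
\begin{equation}\label{e:subsol}
\Delta\Theta+\tfrac12|d\Theta|^2\ge c(\cT+Q)-C .
\end{equation}
\end{prop}

\begin{proof}
Apply \eqref{e:master} with $a=f_0+\phi^2-s\phi$ and $b=s'\big(u_0-u+\frac12\|B\||x|^2\big)$. For $s$ large, \eqref{e:alg} and \eqref{e:ref} give
\[
GXG:\Hess a\ge T+2|x-\hat x|_K^2-C_s(1+X:G_0),\qquad X:\Hess b\ge s'(X:G_0-n).
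\]
By Lemma~\ref{l:rho}, $\xi\cdot\nabla b\ge-C(1+\log\cT)$. Taking $s'$ large, we obtain on all of $\Pol$
\[
\Delta\Theta+\tfrac12|d\Theta|^2\ge\tfrac12\cT+2|x-\hat x|_K^2+\tfrac12|U-\xi|_K^2-C .
\]
On a bounded part of a chart, the $i$-th component of $\nabla f_0-\one$ is $O(e^{y_i})$. Hence $|\xi-\one|_K^2\le C(T+|x-\hat x|^2_K)$, and \eqref{e:subsol} follows.

At the maximum of $\Theta$ we get $T\le C$, so $e^{-E}\le C\det H_0\det G\le CT^n\le C$ there. Hence $E\ge-C$ everywhere.

The function $w$ vanishes on $\partial\Pol$. Wherever $\Hess w\le0$, \eqref{e:alg} and \eqref{e:basic} give $\det(-\Hess w)\le Cw^n/\det X\le C$. Alexandrov's maximum principle \cite[Theorem 1.4.2]{Gut}, applied to the concave envelope of $w$, yields $w\le Cd^{1/n}$. Therefore
\[
-C(1+|y|)\le f_0\le f+C\le\tfrac1n\log d+C .\qedhere
\]
\end{proof}

For upper bounds on $E$ we always take $a=f_0+\lambda\phi=\lambda\varphi-\varphi_\lambda$. Then $\xi=\lambda x-\nabla\varphi_\lambda$, so $|\xi|\le R_\lambda$.

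\begin{lemma}\label{l:upper}
Suppose that $b$ is smooth near a point of $\Pol$ at which $E-\lambda\phi-b$ has a local maximum. Suppose that at this point $|\nabla b-s\nabla(u-u_0)|\le C_0$ for some $s\in[C_0^{-1},C_0]$, and
\begin{equation}\label{e:barrier}
\lambda X:G+X:\Hess b+|q|_Z^2-\mu\le C_0-C_0^{-1}X:G_0 .
\end{equation}
Then $E\le C$ at this point, with $C$ depending on $C_0$.
\end{lemma}

\begin{proof}
We have $GXG:\Hess a\le\lambda X:G-cT$. By Lemma~\ref{l:rho}, $\xi\cdot\nabla b\le-s\mathcal R+C(1+\log\cT)$. So \eqref{e:touch} gives $\cT+\mathcal R\le C$. Hence
\[
w\le\det X\le C\det G_0^{-1}\le C\textstyle\prod L_k(x)\le C\prod L_k(\hat x)\le Ce^{f_0}.
\]
At a boundary point, apply this chain at nearby interior points and pass to the limit.
\end{proof}

\begin{prop}\label{p:upper}
We have $E\le N+C$. If $9R_\varrho\|B\|\le1$, then $E\le C$.
\end{prop}

\begin{proof}
Let $g=u-u_0+\mathrm{const}$, with $1\le g\le C$. Take $b=-\frac18|x|^2+\eps\log g$ with $0<\eps\le\frac12$. Then
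\[
|q|_Z^2\le(1-\eps)^{-1}\big(\tfrac14+R_\lambda\|B\|\big)^2\tr X+\eps|d\log g|^2,
\]
and the last term cancels against a term of $X:\Hess b$. So the left side of \eqref{e:barrier} is at most $n(\lambda+1)+\omega\tr X-\mu-\eps g^{-1}X:G_0$, where
\[
\omega=(\lambda+\eps)\|B\|+(1-\eps)^{-1}\big(\tfrac14+R_\lambda\|B\|\big)^2-\tfrac14\le\Lambda .
\]
At the maximum of $E-\lambda\phi-b$, either $E\le N+1$, or $\mu=\Lambda\tr X$ and Lemma~\ref{l:upper} applies. Since $\phi$ and $b$ are bounded, this proves the first claim.

If $9R_\varrho\|B\|\le1$, then $\lambda\|B\|\le R_\lambda\|B\|\le0.113$. As $0.113+0.363^2<\frac14$, we have $\omega<0$ for small $\eps$. Lemma~\ref{l:upper} then applies whatever the value of $\mu$.
\end{proof}

\section{Higher order estimates}\label{s:higher}

\subsection{Integral bounds for the Hessian}

We need a global bound depending on $N$, and an interior bound independent of $N$.

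\begin{prop}\label{p:global}
For every $p\ge1$, $\int_\Pol T^p\,dx\le C(p,N)$.
\end{prop}

\begin{proof}
Here constants may depend on $p$ and $N$. By Propositions~\ref{p:lower} and~\ref{p:upper}, a suitable multiple $S$ of $e^{\Theta/2}$ is bounded and satisfies $\Delta S\ge\cT+Q-C$ on given bounded parts of the charts. In each chart fix an invariant cutoff $\eta$, so that the sets $\{\eta=1\}$ cover $M$. By \eqref{e:alg}, $|d\eta|^2\le C\,GXG:H_0\le C\cT$.

Let $\Psi=p\log\tau_i+\Gamma S$, where $\Gamma\ge1$. By \eqref{e:tau},
\[
\Delta\Psi\ge-p\dv\cV_i+(\Gamma-C)(\cT+Q)-C\Gamma .
\]
Multiply by $\eta^2e^\Psi$ and integrate by parts. The term $\eta^2e^\Psi|d\Psi|^2$ absorbs all terms linear in $d\Psi$, and we obtain
\[
\int\eta^2e^\Psi\big((\Gamma-C)(\cT+Q)-C\Gamma\big)dx\le C\int e^\Psi|d\eta|^2dx\le C\int e^{\Gamma S}T^p\cT\,dx,
\]
with $C$ independent of $\Gamma$. Sum over $i$ and over the charts, and use $\sum\eta^2\tau_i^p\asymp T^p$. For $\Gamma$ large the right side is absorbed. We are left with $\int T^{p+1}\le C\int T^p$, and H\"older's inequality completes the proof.
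\end{proof}

\begin{prop}\label{p:interior}
For every compact $\mathcal C\subset\Pint$ and $p\ge1$, $\int_{\mathcal C}T^p\,dx\le C(p,\mathcal C)$.
\end{prop}

\begin{proof}
We first construct a cutoff by a dilation. For $t<1$ close to $1$, put
\[
\eta(x)=t^{-2}u(tx)-u(x)+(1-t)(|x|^2+C_1).
\]
By the gradient bound we can fix $C_1$, independently of $t$, so that $\eta\ge1-t$ on $\mathcal C$. On $\partial\Pol$, convexity gives $\eta\le(1-t)(C-x\cdot\nabla u(tx))$. Also
\[
x\cdot\nabla u(tx)\ge\varphi(\nabla u(tx))\ge c|\nabla u(tx)|-C,
\]
which by Proposition~\ref{p:lower} tends to infinity uniformly as $t\to1$. Fix $t$ so that $\eta\le-(1-t)$ on $\partial\Pol$. By Proposition~\ref{p:c0}, the set $\{\eta>0\}$ lies in a fixed compact subset of $\Pint$. On this set $f$ and $\nabla\eta$ are bounded, and
\[
X:\Hess\eta=\tr\big(Z(x)K(tx)\big)-n+2(1-t)\tr X\ge c\tr X-n .
\]

Fix a unit vector $e$. On $\{\eta>0\}$ put
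\[
g=\log G_{ee},\qquad S=e^{\gamma(f-\inf f)},\qquad\Psi=pg+m\log\eta+S,
\]
with $\gamma$ and $m$ large. Then $\Delta S\ge\gamma^2S|df|^2-C$. We use $\int e^\Psi(\Delta\Psi+|d\Psi|^2)=0$ and Lemma~\ref{l:second} with $\xi=0$. After integrating the divergence term by parts, we find $\int e^\Psi I\,dx\le0$, where
\begin{align*}
I={}&\tfrac12|d\Psi|^2+\tfrac p2|dg|_\perp^2+(\gamma^2S-p^2)|df|^2+m\eta^{-1}(c\tr X-n)\\
&-m|d\log\eta|\,|df|-m|d\log\eta|^2-C .
\end{align*}
By the definitions of $\Psi$ and $|\cdot|_\perp$,
\[
m|d\log\eta|\le|d\Psi|+p|dg|_\perp+\gamma S|df|+Cm\,\eta^{-1}G_{ee}^{-1/2}.
\]
Choose $\gamma$ with $\gamma^2\ge2(p^2+p+2+\gamma)$, and then $m\ge16p+8\sup S$. The first three terms of $I$ then absorb the two terms containing $d\log\eta$, up to an error $C\eta^{-2}G_{ee}^{-1}$.

Since $\det K\le C$, we have $\tr X\ge cG_{ee}^{1/(n-1)}$. Therefore
\[
\int_{\{\eta>0\}}G_{ee}^{\,p+\frac1{n-1}}\eta^{m-1}\le C\int_{\{\eta>0\}}\big(G_{ee}^p\eta^{m-1}+G_{ee}^{p-1}\eta^{m-2}\big).
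\]
As $m\ge p+2$, Young's inequality bounds the left side. Summing over a basis of vectors $e$ proves the claim.
\end{proof}

\subsection{Local regularity}

\begin{prop}\label{p:local}
Let $\Omega'\Subset\Omega$ be bounded invariant open subsets of a chart. Suppose that $|E|\le C_0$ on $\Omega$ and that $\int_\Omega T^pdx\le C_p$ for all $p$. Then on $\Omega'$ the matrices $\sh,\sk$ lie between positive constants, and all derivatives of $\varphi_v$ are bounded. The bounds depend on $N$ only through $C_0$ and the $C_p$.
\end{prop}

\begin{proof}
We shrink $\Omega$ finitely many times without comment.

\smallskip\noindent\emph{Step 1: Moser iteration.}
Since $\det\sk\asymp1$ and $\tr\sk\asymp T$, we have $cT^{1-n}\le\sk\le CT$. The same bounds hold for $\sh^{-1}$, because $G=\re K$. In particular $T\ge c$ and $\tr X\le CT^{n-1}$. So $|d\psi|^2$ and $dx$ agree with the Euclidean quantities on $\C^n$ up to fixed powers of $T$. Thus $T$ is bounded in every Euclidean $L^p$ space as well.

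Suppose that $\Psi\ge1$ is smooth and invariant, that $\int_\Omega\Psi\,dx\le C$, and that
\begin{equation}\label{e:moser}
\Delta\Psi\ge-\dv\mathcal W-CT^m\Psi,\qquad|\mathcal W|_K\le CT^m\Psi,
\end{equation}
where $m$ is fixed and $\mathcal W$ is tangent to the facets. We claim that $\Psi$ is locally bounded. Testing with $\eta^2\Psi^{p-1}$, for a cutoff $\eta$ and $p\ge2$, gives
\[
\int|d(\eta\Psi^{p/2})|^2dx\le Cp^2\int\big(T^{2m}\eta^2+|d\eta|^2\big)\Psi^pdx .
\]
By H\"older's inequality, for each small $\eps>0$ and in Euclidean norms,
\[
\|\nabla(\eta\Psi^{p/2})\|_{L^{2-\eps}}\le C_\eps\,p\,\|\eta\|_{C^1}\|\Psi^{p/2}\|_{L^{2+\eps}(\operatorname{supp}\eta)} .
\]
For small $\eps$ the Sobolev exponent of $2-\eps$ exceeds $2+\eps$. The usual iteration then bounds $\Psi$ locally by its $L^{1/2}$ norm, which is controlled by $\int\Psi\,dx$.

\smallskip\noindent\emph{Step 2: bounds for $Q$ and $T$.}
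Put $\beta=|B\one|_Z$, so that $\beta^2+|\kappa|\le CT^{n-1}$. From $dE_v=KV+\ii B\one$ and \eqref{e:basic},
\begin{gather*}
\big||dE_v|-\sqrt Q\big|\le\beta,\qquad\Delta E_v=-\kappa+O(\beta\sqrt Q),\\
X(dE_v,dQ)=\re V\cdot dQ+O(\beta|dQ|).
\end{gather*}
Testing the second relation with $\eta^2E_v$ bounds $\int Q\,dx$ locally.

Let $\zeta=\frac12E_v+\frac\eps2E_v^2$, with derivatives $\zeta',\zeta''$ in $E_v$, and let $\mathcal N=|\sN|+|\Pi|+Q$. By Lemma~\ref{l:bochner}, $|dQ|\le\mathcal N^{3/2}$ and
\begin{align*}
e^{-\zeta}\Delta(e^\zeta Q)={}&\big(|\sN|^2+2\zeta'\sN(\bar V,V)+\zeta'^2Q^2\big)+\big(|\Pi|^2+(2\zeta'-1)\re\Pi(\bar V,\bar V)\big)+\zeta''Q^2\\
&-2\re V\cdot d\kappa+O\big(\beta\mathcal N^{3/2}+(\beta^2+|\kappa|)\mathcal N\big).
\end{align*}
For small $\eps$, the first line is at least
\[
(|\sN|-|\zeta'|Q)^2+\tfrac12|\Pi|^2+(\eps-2\eps^2E_v^2)Q^2\ge c\mathcal N^2 .
\]
Since $\dv V=-\kappa$, we also have
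\[
-2e^\zeta\re V\cdot d\kappa=-\dv(2e^\zeta\kappa\re V)+O\big(\kappa^2+|\kappa|(Q+\beta^2)\big).
\]
By Young's inequality, $\Psi=1+e^\zeta Q$ satisfies \eqref{e:moser}. Hence $Q\le C$. Now \eqref{e:tau} shows that $\Psi=1+\tau_i$ satisfies \eqref{e:moser} with $\mathcal W=\tau_i\cV_i$. Hence $T\le C$.

It follows that $\sh\asymp\sk\asymp\mathrm{Id}$ and that $E_v$ is uniformly Lipschitz. It also follows that $\Delta$ is the restriction to invariant functions of a uniformly elliptic operator in divergence form on $\Omega$.

\smallskip\noindent\emph{Step 3: $\sk$ is equicontinuous.}
Suppose not. Then for some sequence of solutions, the oscillation of $\sk$ on balls $B(z^j,\delta_j)$, with $\delta_j\to0$, stays away from zero. By invariance we may assume $z_i^j\ge0$. We pass to subsequences freely. After reordering the coordinates, there are $k$ and $\delta_j\ll r_j\ll r'_j\ll1$ such that $z_i^j\ll r_j$ for $i\le k$ and $z_i^j\gg r_j'$ for $i>k$. Replace $z_i^j$ by $0$ for $i\le k$, and let $\mathbb B_\rho$ be the ball of radius $\rho$ about the new point.

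Consider the countable family of functions consisting of $\tau_i$ for $i\le k$, and of
\[
\tau_e=G(e^j,e^j),\qquad e^j=\sum_{i>k}e_iz_i^j\partial_{x_i},\qquad e\in\mathbb Q^{n-k}\setminus\{0\}.
\]
On $\mathbb B_{r_j'}$, each member $\tau$ lies between positive constants. By Lemma~\ref{l:second} and \eqref{e:tau}, it satisfies $\Delta\log\tau\ge-\dv\cV-C$ with $\cV$ bounded. Since $\sup_{\mathbb B_\rho}\tau$ is monotone in $\rho$, pigeonholing and a diagonal argument give radii $\rho=\rho_j\in[r_j,r_j'/4]$ such that $\sup_{\mathbb B_{4\rho}}\tau-\sup_{\mathbb B_\rho}\tau\to0$ for every $\tau$.

Apply the weak Harnack inequality \cite[Theorem 8.18]{GT} to $\sup_{\mathbb B_{4\rho}}\log\tau-\log\tau$. It shows that $\tau$ converges, in normalized measure on $\mathbb B_{2\rho}$, to the limit of its supremum. These limits are numbers $a_i>0$ and $e^TSe$, for a positive symmetric matrix $S$. Let $B''=\lim(z_i^jz_l^jB_{il})_{i,l>k}$, and let $\sk''$ be the corresponding block of $\sk$. Uniformly on $\mathbb B_{2\rho}$ we have
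\begin{equation}\label{e:blocks}
\sk_{ii}\le a_i+o(1)\quad(i\le k),\qquad\sk''\le S+\ii B''+o(1),\qquad\det\sk\to\mathsf d,
\end{equation}
where $\mathsf d$ is a constant because $E_v$ is Lipschitz.

We claim that $\mathsf d=\det(S+\ii B'')\prod a_i$. With $x^j,y^j$ the values at the centre, put
\[
\tilde x_i=\frac{x_i}{\rho^2},\quad\tilde y_i=y_i-\log\rho^2\quad(i\le k),\qquad\tilde x_i=\frac{x_i-x_i^j}{\rho z_i^j},\quad\tilde y_i=\frac{z_i^j(y_i-y_i^j)}\rho\quad(i>k).
\]
Then $\tilde y=\nabla\tilde u$, where $\tilde u(\tilde x)$ equals $\rho^{-2}u$ up to an affine function. For $i\le k$ we have $\partial_{\tilde x_i}e^{\tilde y_i}=\tau_i$ and $e^{\tilde y_i}\asymp\tilde x_i$. Since $\sh\asymp\mathrm{Id}$, the image of $\mathbb B_{2\rho}$ contains a fixed neighbourhood of $0$ in $[0,\infty)^k\times\R^{n-k}$. In its interior, $\Hess\tilde u$ is locally bounded.

So $\tilde u$ converges there in $C^1_{\rm loc}$. The limit satisfies $e^{\tilde y_i}=a_i\tilde x_i$ for $i\le k$, and its Hessian in the remaining variables is $S$. Its full Hessian is therefore $\diag(1/\tilde x_1,\dots,1/\tilde x_k,S)$. The correspondingly rescaled matrices $\tilde B$ converge to $\diag(0,B'')$, and
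\[
e^{\tilde y_1+\dots+\tilde y_k}\det(\Hess\tilde u+\ii\tilde B)=(1+o(1))\det\sk .
\]
The determinant on the left is the Jacobian of $\nabla\tilde u+\ii\tilde B\tilde x$, so it converges weakly to the Jacobian of the limit. This proves the claim.

By \eqref{e:blocks} and the equality case of Fischer's determinant inequality, every limit of values of $\sk$ on $\mathbb B_\rho$ equals $\diag(a_1,\dots,a_k,S+\ii B'')$. Thus the oscillation of $\sk$ on $\mathbb B_\rho$ tends to zero. This is a contradiction, since $\mathbb B_\rho$ contains the original ball.

\smallskip\noindent\emph{Step 4: higher derivatives.}
The coefficients of $\mathcal L$ are now equicontinuous. Differentiating the first equation of \eqref{e:system} shows that $\mathcal L(\partial\varphi_v)$ is bounded, for each first derivative $\partial\varphi_v$. The $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} bounds $\varphi_v$ in $W^{3,p}$ for all $p$. By \eqref{e:system} and \eqref{e:pen}, $\mathcal LE_v$ is a smooth function of $(z,\nabla\varphi_v,\sh,E_v,\nabla E_v)$, with derivatives bounded independently of $N$. So $E_v$ is bounded in $W^{2,p}$. Schauder estimates, applied alternately to the two equations, finish the proof.
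\end{proof}

\section{Existence and uniqueness of weak solutions}

\subsection{Solving the penalized equation}

\begin{prop}\label{p:exist}
For all large $N$, equation \eqref{e:pen} has a solution $(u_N,\ell_N')$.
\end{prop}

\begin{proof}
We use Smale's degree modulo $2$ \cite{Smale}. Since Fredholm maps are locally proper, it is defined for smooth Fredholm maps of index zero with compact zero set. It is invariant under Fredholm homotopies with compact zero set, and it counts the zeros when they are regular.

Fix a large integer $m$. Let $\mathcal O$ be the open set of triples $(t,\phi,\ell')$ such that:
\begin{itemize}
\item $t\in[0,1]$, and $\ell'$ is affine with $\sup_\Pol|\ell'|<\eps_0$;
\item $\phi\in W^{m+4,2}(M)$ is invariant, and $\varphi=\varphi_0+\phi$ satisfies $\varphi(0)=0$ and $\nabla\varphi(0)=0$;
\item $\sh$ and $\sk$, formed with $tB$, are positive definite in every chart.
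\end{itemize}
The $n+1$ conditions at $y=0$ say that $u$ is normalized. By \eqref{e:system}, $\mathcal E_t(\phi,\ell')=\kappa-\ell-\ell'+\mu$ is a smooth map to the invariant functions in $W^{m,2}(M)$. The leading part of its linearization is $-\mathcal L^2$, so each $\mathcal E_t$ is Fredholm of index zero. Its zeros are smooth by elliptic regularity.

For large $N$, every zero satisfies $|\ell'|\le\eps_0/2$ by \eqref{e:tail}. Propositions~\ref{p:lower}, \ref{p:upper}, \ref{p:global} and~\ref{p:local} then show that the zero set is compact in $\mathcal O$.

At $t=0$, Proposition~\ref{p:upper} gives $E\le C<N$, so $\mu=0$ and $\ell'=0$. Thus, for large $N$, the zeros of $\mathcal E_0$ are the normalized extremal K\"ahler potentials. One exists because $\Pol$ is uniformly relatively K-stable \cite{CC2,He} (see \cite[Theorem 6.15]{ASU}). It is unique by strict convexity of $\bM$ modulo affine functions \cite{D1}.

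At this zero, the linearization in $\phi$ is a nonzero multiple of the Lichnerowicz operator. That operator is self-adjoint, and its invariant kernel consists of the affine functions of $x$. The normalization removes the kernel and $\ell'$ spans the cokernel, so the zero is regular. The degree is therefore $1$, and $\mathcal E_1$ has a zero.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Suppose that $\Pol$ is uniformly relatively K-stable. By Proposition~\ref{p:c0}, a subsequence of the $u_N$ converges uniformly to a function $u$. By Propositions~\ref{p:c0} and~\ref{p:lower}, the $u_N$ satisfy the bounds in (b) uniformly, and $|f_N|+|E_N|\le C(1+|\log d|)$. In particular, compact sets in $x$ and in $y$ correspond to each other uniformly in $N$. By Propositions~\ref{p:interior} and~\ref{p:local}, the convergence is smooth on compact subsets of $\Pint$, and the limit has $K>0$. This proves (b).

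By \eqref{e:tail} and the lower bound on $|y|$, we have $Z_N\to Z$ in $L^1(\Pol)$. Then \eqref{e:alg} gives $X_N:G_N\to X:G$ in $L^1$. Also $\kappa(u_N)-\ell=\ell_N'-\mu_N\to0$ in $L^1$. Passing to the limit in \eqref{e:ibpN}, for fixed smooth $\psi$ and for $\psi=u_N$, shows that $u$ is a weak solution. Dominated convergence gives $\bM(u_N)\to\bM(u)$.

Now let $u$ be any weak solution, with no assumption on $\Pol$. Let $\psi$ be continuous and convex on $\Pol$. Approximating $\psi$ by dilation and mollification, we deduce from \eqref{e:weak} that
\begin{equation}\label{e:fatou}
\int_{\Pint}X:\Hess\psi\le\bF(\psi),
\end{equation}
where $\Hess\psi$ is a measure.

Let $u'$ be another weak solution, or an element of $\cS_B$. Combining \eqref{e:fatou} for $u'$ with \eqref{e:weak} for $u$ gives
\[
\int_\Pol\big(\tr(ZK')-n\big)dx\le\bF(u'-u).
\]
For $u'\in\cS_B$, the inequality $\log\det(ZK')\le\tr(ZK')-n$ yields $\bM(u)\le\bM(u')$. This completes (c). If $u'$ is a weak solution, exchange $u$ and $u'$ and add the two inequalities, to get
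\[
\int_\Pol\big(\tr(ZK')+\tr(Z'K)-2n\big)dx\le0 .
\]
The integrand is nonnegative and vanishes only where $K=K'$. This proves (a).

It remains to deduce stability from the existence of $u$. If it fails, there are normalized convex functions $\psi_j$ with $\int_{\partial\Pol}\psi_j\,d\sigma=1$ and $\limsup\bF(\psi_j)\le0$. A subsequence converges locally uniformly in $\Pint$. By \eqref{e:fatou} and the positivity of $X$, the limit is affine. Being normalized, it is zero. As $\psi_j$ increases along rays, $\int_{\Pol\setminus t\Pol}\psi_j\le C(1-t)$. Hence $\int_\Pol\psi_j\to0$ and $\bF(\psi_j)\to1$, a contradiction.\qed

\section{Smooth extremal structures}

If $\sup E_N\le N$ for some large $N$, then $\mu_N=0$ and $\ell'_N=0$. In that case $u_N\in\cS_B$ solves \eqref{e:ext}. To obtain a smooth structure it is therefore enough to bound $E_N$ from above, uniformly in $N$.

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
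This is the second bound of Proposition~\ref{p:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
If a smooth invariant extremal structure exists, then $u\in\cS_B$ by Theorem~\ref{t:main}(a). For small $\eps$, the function $\psi=u|_Y-\eps|x-x_*|^2$ then satisfies Definition~\ref{d:strict}.

Conversely, assume strict $B$-convexity, and suppose that $\max(E_N-\lambda\phi_N)\to\infty$ along a subsequence with $u_N\to u$. We may assume that the maximum points $x_N$ converge to some $x_*$. Since $E_N\le C(1+|\log d|)$, the point $x_*$ lies in the relative interior of a proper face $Y$.

Choose affine coordinates $(x',s)$ centred at $x_*$, where the $s_i$ are the labels vanishing on $Y$, and put $r=\sum s_i$. Taking traces in these coordinates, fix $C_1$ such that
\[
\lambda X:G+2|B\xi|_Z^2\le n\lambda+C_1\tr X .
\]
Let $\psi$ be as in Definition~\ref{d:strict}, with $\psi(x_*)=u(x_*)$. If $Y$ is a vertex, there are no variables $x'$, and we take $\psi=u(x_*)$.

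Put $m=2C_1+1$. Choose a small $\eps$ with $m\eps^2\le\frac14$, such that $u>\psi$ on $Y\cap\{0<|x'|\le2\eps\}$. Choose $\Gamma\ge1$ with $\Gamma(u-\psi)\ge4$ on $Y\cap\{|x'|=\eps\}$. Let $\tilde\psi$ be a mollification of $\psi$ with $\Gamma|\tilde\psi-\psi|\le\frac18$. It still satisfies $\Hess\tilde\psi+\ii B|_Y\ge0$. On the box $\mathcal B=\{|x'|\le\eps,\ r\le\eps\}\subset\Pol$ define the smooth function
\[
g_N=1-m|x'|^2+\Gamma\Big(u_N-\sum s_i\log s_i-\tilde\psi(x')\Big)+\Gamma'r .
\]
Let $r_0\in(0,\eps)$ be a small number, to be fixed below. Since $u_N\to u$ uniformly and $u$ is continuous, we can choose $\Gamma'$ so that for all large $N$
\[
g_N\ge\tfrac14\ \text{ on }\mathcal B,\qquad g_N>2\ \text{ where }|x'|=\eps\text{ or }r\ge r_0,\qquad g_N(x_N)<2 .
\]

Put $b=\frac12\log g_N$, and maximize $E_N-\lambda\phi_N-b$ over $\mathcal B$. Comparison with $x_N$ shows that $g_N<2$ at the maximum point, and that $E_N\to\infty$ there. In particular this point is a local maximum in $\Pol$, and it has $r<r_0$.

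We have $|q|_Z^2\le2|db|^2+2|B\xi|_Z^2$ and $X:\Hess b=(2g_N)^{-1}X:\Hess g_N-2|db|^2$. Together with \eqref{e:alg}, this gives near the maximum point
\[
\lambda X:G+X:\Hess b+|q|_Z^2\le C-\frac{\tr(Z\mathcal H)}{2g_N},
\]
where
\[
\mathcal H=2m\,\mathrm{Id}_{x'}-4C_1\mathrm{Id}+\Gamma\big(\Hess\tilde\psi+\ii B\big)+\Gamma\sum_i\frac{ds_i\otimes ds_i}{s_i}.
\]
The block of $\mathcal H$ tangent to $Y$ is at least $2\,\mathrm{Id}$. Apart from the last sum, all entries are bounded independently of $r_0$, $\Gamma'$ and $N$. So we can fix $r_0$ such that $\mathcal H\ge cG_0$ for $r<r_0$. Then \eqref{e:barrier} holds.

Finally, $\nabla b-\frac\Gamma{2g_N}\nabla(u_N-u_0)$ is bounded independently of $N$. Lemma~\ref{l:upper} therefore bounds $E_N$ at the maximum point, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abreu} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. \textbf{9} (1998), 641--651.

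\bibitem{APS} V. Apostolov, B. Pym and J. Streets, \emph{Poisson K-stability and the semiclassical Yau--Tian--Donaldson correspondence}, arXiv:2607.06688.

\bibitem{ASU} V. Apostolov, J. Streets and Y. Ustinovskiy, \emph{The Riemannian and symplectic geometry of the space of generalized K\"ahler structures}, arXiv:2302.07314.

\bibitem{Bou} L. Boulanger, \emph{Toric generalized K\"ahler structures}, arXiv:1509.06785.

\bibitem{Cal} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton Univ. Press, 1982, 259--290.

\bibitem{CHLS} B. Chen, Q. Han, A.-M. Li and L. Sheng, \emph{Interior estimates for the $n$-dimensional Abreu's equation}, arXiv:1305.0872.

\bibitem{CLS} B. Chen, A.-M. Li and L. Sheng, \emph{Uniform K-stability for extremal metrics on toric varieties}, J. Differential Equations \textbf{257} (2014), 1487--1500.

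\bibitem{CC1} X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. \textbf{34} (2021), 909--936.

\bibitem{CC2} X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II): existence results}, J. Amer. Math. Soc. \textbf{34} (2021), 937--1009.

\bibitem{D1} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem{D2} S. K. Donaldson, \emph{Interior estimates for solutions of Abreu's equation}, Collect. Math. \textbf{56} (2005), 103--142.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Goto} R. Goto, \emph{Scalar curvature as moment map in generalized K\"ahler geometry}, arXiv:1612.08190.

\bibitem{Gui} V. Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. \textbf{40} (1994), 285--309.

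\bibitem{Gut} C. E. Guti\'errez, \emph{The Monge--Amp\`ere equation}, Birkh\"auser, 2001.

\bibitem{He} W. He, \emph{On Calabi's extremal metric and properness}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5595--5619.

\bibitem{HS} H. Huang and L. Sheng, \emph{Splitting and mixed deformations of toric generalized K\"ahler potentials}, arXiv:2611.19590.

\bibitem{HZ} L. Huang and X. Zhu, \emph{Convergence of generalized K\"ahler--Ricci flow on toric Fano manifolds}, arXiv:2610.05201.

\bibitem{Sib} N. Sibony, \emph{Une classe de domaines pseudoconvexes}, Duke Math. J. \textbf{55} (1987), 299--319.

\bibitem{Smale} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem{Wang} Y. Wang, \emph{Toric generalized K\"ahler structures. III}, arXiv:1901.11119.

\end{thebibliography}

\end{document}
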